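\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\cN{{\cal N}}
\def\cG{{\cal G}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}

\begin{document}

\title{Maximum distributions of the inner paths of noncolliding Bessel bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $N$ three-dimensional Bessel bridges conditioned not to collide is the continuum form of a watermelon with a wall. The maximum of its outermost path has an exactly known law. We treat the maxima of the inner paths as $N\to\infty$. For $N^{\epsilon}\le k\le N-N^{\epsilon}$, the maximum of the $k$-th path equals an explicit constant plus an explicit Gaussian variable, up to $O(\log\log N)$ mean spacings. The Gaussian term appears at $k=N^{2/3}$, and in the bulk it yields a central limit theorem. For fixed $k$ we obtain a three-term expansion, with leading term $\sqrt{\log N/(2N)}$, that is accurate to the order of the fluctuations. The variance is then of exact order $1/(N\log N)$. These results replace the power laws and the scaling function that Kobayashi, Izumi and Katori fitted to simulations.
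\end{abstract}

\maketitle

\section{Introduction}

Brownian paths that are forbidden to meet describe domain walls, steps on crystal surfaces and directed polymers \cite{Fis84}. Their positions at one time are distributed as eigenvalues of random matrices. The height of a path is harder to study, since it depends on the whole trajectory. The simplest example is a single three-dimensional Bessel bridge of duration 1. Its maximum is less than $h$ when it survives between two absorbing walls, and reflection gives the probability
$$
\sum_{m=-\infty}^{\infty}(1-4m^2h^2)e^{-2m^2h^2}.
$$

Now let $0<r_1(t)<\cdots<r_N(t)$, $0<t<1$, be $N$ such bridges from 0 to 0, conditioned not to collide, and put
$$
H_k=\max_{0<t<1}r_k(t),\qquad m_k=\E H_k,\qquad v_k=\Var\,H_k .
$$
Kobayashi, Izumi and Katori \cite{KIK08} expressed the law of $H_N$ as a determinant of theta-type series. Equivalent formulas are due to Schehr {\it et al.} \cite{SMCR08} and Feierl \cite{Fei12}. The GOE Tracy-Widom limit of $H_N$ was found by Forrester, Majumdar and Schehr \cite{FMS11} and proved by Liechty \cite{Lie12}. Later work, such as \cite{NR17,OC26,Rah26}, has developed the theory of the outermost path further.

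For $k<N$ the event $H_k<h$ allows some paths to cross the level $h$, so it is not described by an absorbing wall. The authors of \cite{KIK08} simulated the inner paths. They fitted $m_1\sim N^{-0.38}$ and $v_1\sim N^{-1.17}$, observed a data collapse $m_k/m_N\simeq f(k/N)$, and left the analysis as an open problem. We know of no later solution. The closest results concern other quantities. At a fixed time, Gustavsson \cite{Gus05} proved a central limit theorem for a bulk GUE eigenvalue, Claeys {\it et al.} \cite{CFLW21} found the largest deviation among all eigenvalues, and Nadal and Majumdar \cite{NM09} studied the lowest of a family of nonintersecting interfaces. For the Hermitian Ornstein-Uhlenbeck process, Keles \cite{Kel25} showed that the largest deviation over all bulk indices and a unit time interval is $(\sqrt2/\pi+o(1))\log N$ mean spacings.

We prove two results for individual inner paths. Define $\theta\in(0,\pi/2)$, $L$, $V$ and $U$ by
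\begin{equation}
\frac kN=1-\frac{2\theta-\sin2\theta}{\pi},\quad
L=\frac12\log\frac{N(N-k)}{k},\quad
V=\log\frac{k(N-k)}{N},\quad U=\min\{L,V\}.
\label{eq:def}
\end{equation}
For $N^\epsilon\le k\le N-N^\epsilon$, Theorem 6 gives
\begin{equation}
\sqrt{8N}\sin\theta\,\big(H_k-\sqrt{2N}\cos\theta\big)
=\sqrt{LU}+\sqrt{\frac{V-U}{2}}\;\zeta+O(\log\log N),
\label{eq:main1}
\end{equation}
where $\zeta$ is a standard normal variable. For fixed $k$, with $\kappa=4k-3$, Theorem 9 gives
\begin{equation}
\sqrt{8N}\,H_k=2\sqrt{\log N}+\kappa
+\frac{15-\kappa^2}{32}\,\frac{\log\log N}{\sqrt{\log N}}
+O\Big(\frac1{\sqrt{\log N}}\Big),
\label{eq:main2}
\end{equation}
and shows that the last term fluctuates on exactly this scale. Both error bounds hold in every $L^p$ norm, $p<\infty$.

Several tools come from earlier work. We follow the logarithm of the characteristic polynomial along characteristics, as in \cite{HL19,Bou22,CL24}. We bound variances through the resolvent, following an idea of Breuer and Duits \cite{BD16}. Gaussian maxima are handled by the usual comparison with a branching random walk and Bramson's truncated second moment \cite{Bra78}. The one-time estimate at the wall follows Basor, Tracy and Widom \cite{BTW92}.

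In Sec.~II we pass to a stationary process and estimate its counting function. Equation (\ref{eq:main1}) is proved in Sec.~III and Eq.~(\ref{eq:main2}) in Sec.~IV. Section V lists what remains open. Two lemmas are proved in the Appendices.

\section{Model and Counting Estimates}

We write $n=2N$, $\ell=\log N$ and $\Lambda=\log\log N$, and take $N$ large. Positive constants $C,c$ depend only on parameters declared fixed, and $a\asymp b$ means $ca\le b\le Ca$. An event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-c\ell^2}$.

\subsection{Stationary form of the bridges}

The $r_j(t)$ are the positive eigenvalues of a matrix-valued Brownian bridge of class C \cite{KIK08,KT04}. Put $t=1/(1+e^{-2s})$. A Brownian bridge divided by $\sqrt{t(1-t)}$ is an Ornstein-Uhlenbeck process with covariance $e^{-|s-s'|}$. Hence $x_j(s)=r_j(t)/\sqrt{nt(1-t)}$ is a stationary reversible diffusion. Its invariant density is proportional to $\prod_jx_j^2e^{-nx_j^2/2}\prod_{i<j}(x_j^2-x_i^2)^2$, and
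\begin{equation}
dx_j=\sqrt{\frac2n}\,dB_j+\Big[\frac2n\sum_{i\ne j}\Big(\frac1{x_j-x_i}+\frac1{x_j+x_i}\Big)+\frac{2}{nx_j}-x_j\Big]ds
\label{eq:sde}
\end{equation}
with independent Brownian motions $B_j$. In these variables
\begin{equation}
H_k=\sqrt{\frac N2}\,\max_{s\in{\bf R}}\frac{x_k(s)}{\cosh s}.
\label{eq:H}
\end{equation}

Let $f$ be smooth, and let $M$ and $\hat M$ be the martingale parts of $f(x(\cdot))$ and $f(x(S-\cdot))$. By reversibility the drifts cancel in the Lyons-Zheng decomposition \cite{LZ88},
\begin{equation}
f(x(s))-f(x(0))=\tfrac12\big(M_s+\hat M_{S-s}-\hat M_S\big),\qquad0\le s\le S.
\label{eq:LZ}
\end{equation}
For $f=x_j$ both martingales are Brownian, so
\begin{equation}
\P\Big(\max_{0\le s\le S}|x_j(s)-x_j(0)|>a\Big)\le Ce^{-cna^2/S}.
\label{eq:inc}
\end{equation}

\subsection{Orthogonal polynomial ensembles}

At a fixed time the squares $x_j^2$ form an orthogonal polynomial ensemble with weight $v^{1/2}e^{-nv/2}$. Such an ensemble is determinantal, with a real projection kernel $K$. We use four standard facts.

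(i) The covariance of the linear statistics of $f$ and $g$ is
$$
\Cov(f,g)=\frac12\iint(f(v)-f(v'))(g(v)-g(v'))K(v,v')^2dv\,dv'.
$$

(ii) The number $\#J$ of points in a set $J$ is distributed as a sum of independent Bernoulli variables \cite{HKPV06}.

(iii) Multiplying the weight by $e^f$ changes $K(v,v)$ by a factor of at most $e^{2\sup|f|}$. This follows from the extremal property of the Christoffel function.

(iv) Multiplying the weight by an increasing function $e^f$ does not increase $\E\,\#(0,a]$. Indeed, for the weights multiplied by $e^{tf}$, the $t$-derivative of this mean is a covariance, which is nonpositive by (i).

\medskip\noindent{\bf Lemma 1.} For any orthogonal polynomial ensemble, any $J=(a,b]$ and any $\delta>0$,
$$
\Var\,\#J\le C\log\Big(2+\frac{b-a}{\delta}\Big)+\E\,\#\{v\in J:\min(v-a,b-v)\le\delta\},
$$
where $C$ is an absolute constant.

\noindent{\it Proof.} Let $P$ be the projection with kernel $K$, and let $h(v)=\eta/(v-a-i\eta)$. The product of $h$ and a polynomial is a polynomial of lower degree plus a multiple of $h$. Thus $(1-P)hP$ has rank at most one, and its Hilbert-Schmidt norm is at most $\sup|h|=1$. This says that $\iint|h(v)-h(v')|^2K^2\le2$. On the region $|v-a|\le\eta$, $|v-v'|\ge\eta/2$ we have $|h(v)-h(v')|^2\ge1/26$. So the integral of $K^2$ over that region is at most 52, and the same holds with $b$ in place of $a$.

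Now $\Var\,\#J=\iint_{J\times J^c}K^2$. Split $J$ dyadically according to the distance to the nearer endpoint. Each scale above $\delta$ contributes at most 104. For the remaining $v$ use $\int K(v,v')^2dv'=K(v,v)$. $\square$

\subsection{The counting function}

For $x\ge0$ let $\cN_s(x)=\#\{j:x_j(s)\le x\}$, and define
$$
F(x)=\frac{n}{2\pi}\int_0^{\min(x,2)}\sqrt{4-y^2}\,dy,\qquad\Delta_s(x)=F(x)-\cN_s(x).
$$
Let $\gamma:[0,N]\to[0,2]$ be the inverse of $F$, so that $\gamma(k)=2\cos\theta$. A subscript $f$ on $\E$, $\Var$ or $\Cov$ refers to the invariant law reweighted by $\exp\sum_jf(x_j)$. Put $T=3\ell$.

\medskip\noindent{\bf Lemma 2.} (a) Let $\mu(\nu,M)$ be the mean number of points in $(0,x^2]$ for the $M$-point ensemble with weight $v^\nu e^{-nv/2}$. If $\nu\ge-1/2$, and $\nu$ and $|M-N|$ are bounded, then $\mu(\nu,M)=F(x)+O(1)$ uniformly in $x$. In particular $|\E\Delta_s(x)|\le C$.

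(b) If $\sup|f|$ is bounded and $h$ has total variation ${\rm TV}(h)$, then $\Var_f(h)\le C\ell\,{\rm TV}(h)^2$. For bounded $\lambda$ we have $\E e^{\lambda\Delta_s(x)}\le N^C$.

(c) W.o.p., $|\Delta_s(x)|\le\ell^2$ for all $x\ge0$ and $|s|\le T$, and $x_N(s)\le N+|s|$ for all $s$. Every fixed moment of $H_N$ is at most $N^C$.

\noindent{\it Proof.} (a) The ranges of the projections for $(\nu,M)$ and $(\nu+2,M)$ both have codimension one in the range for $(\nu,M+1)$. Together with (iv), this gives
$$
\mu(\nu,M)\le\mu(\nu,M+1)\le\mu(\nu+2,M)+1\le\mu(\nu,M)+1 .
$$
So all the means in question differ by $O(1)$. Splitting the Hermite functions by parity shows that $\mu(-\frac12,N)+\mu(\frac12,N)$ is the mean number of eigenvalues in $[-x,x]$ of the $n\times n$ GUE with weight $e^{-ny^2/2}$. G\"otze and Tikhomirov \cite{GT05} proved that the mean spectral distribution function of the GUE is uniformly within $C/n$ of the semicircle law. The sum is therefore $2F(x)+O(1)$.

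(b) For $x\le2$, Lemma 1 with $\delta=N^{-2}$, together with (iii) and (a), gives $\Var_f\,\cN(x)\le C\ell$. For $x>2$ the variance is at most the mean number of points above $x$, which is bounded. Integration against $dh$ proves the first claim. The second follows from (a) and (ii), since a centered Bernoulli sum has log-Laplace transform at most $e^{|\lambda|}$ times its variance.

(c) By (b), $|\Delta_s(\gamma(j))|\le\ell^2/2$ w.o.p. for $j=0,\dots,N$ and all $s$ in a grid of mesh $N^{-4}$ in $[-T,T]$. By (\ref{eq:inc}), w.o.p. no particle moves by more than $1/N$ between grid times. Monotonicity in $x$ then gives the first bound. The variable $n\sum_jx_j(0)^2$ is chi-squared with $N(2N+1)$ degrees of freedom, so $\P(x_N(0)>a)\le e^{-ca^2}$ for $a\ge N/4$. Applying (\ref{eq:inc}) on unit time intervals and summing gives the other claims. $\square$

\section{Results for Paths Away from the Wall and the Top}

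Fix $\epsilon>0$ and let $N^\epsilon\le k\le N-N^\epsilon$. Introduce the density at $\gamma(k)$ and two time scales,
$$
\rho=\frac{n\sin\theta}{\pi},\qquad\tau_*=\frac1{n\sin^2\theta},\qquad W=(n\sin\theta\cos\theta)^{-1/2}.
$$
A particle moves by one spacing in time $\tau_*$, and the factor $\cosh s$ in (\ref{eq:H}) costs about one spacing at $|s|=W$. Since $k\asymp N\cos\theta$ and $N-k\asymp N\sin^3\theta$,
$$
W/\tau_*\asymp e^L,\qquad\sin2\theta/\tau_*\asymp e^V,\qquad L\asymp V\asymp\ell,\qquad W\le N^{-c}.
$$
On the interval $I=\{x:|x-\gamma(k)|\le\ell^8/\rho\}$ we have $F'=\rho(1+O(N^{-c}))$.

\subsection{Gaussian approximation}

Extend $\Delta_s$ to an odd function. For $\Im z>0$ put
$$
\Psi_s(z)=\int_{\bf R}\frac{\Delta_s(y)}{y-z}dy
=\sum_{j,\pm}\log(z\pm x_j(s))-\frac n{2\pi}\int_{-2}^2\log(z-y)\sqrt{4-y^2}\,dy .
$$
Let $w=e^{\eta+i\theta}$, $z(\eta)=w+1/w$ and $\Phi(s,\eta)=\Im\Psi_s(z(\eta))$. Thus $\Phi/\pi$ is a Poisson average of $\Delta_s$ at height $\Im z=2\sinh\eta\sin\theta$. Set $\eta_0=\ell^4\tau_*$.

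\medskip\noindent{\bf Proposition 3.} On an extension of the probability space there is a centered Gaussian field $\cG(s,\eta)$ with covariance $\Gamma(\eta+\eta'+|s-s'|)$, where
\begin{equation}
\Gamma(r)=\frac14\log\Big(1+\frac{\sin^22\theta}{\sinh^2r}\Big)=\frac12\log_+\frac{\sin2\theta}{r}+O(1).
\label{eq:Gamma}
\end{equation}
For each $|s|\le1$ and $\eta_0\le\eta\le1$ it satisfies $|\Phi(s,\eta)-\cG(s,\eta)|\le C$ w.o.p.

\noindent{\it Proof.} Let $G=\sum_{j,\pm}(z\pm x_j)^{-1}=n/w+\Psi'$. By (\ref{eq:sde}) and It\^o's formula, the drift of $\Psi_s(z)$ is
$$
-\frac{G^2}n-\frac G{nz}+zG-n=\Big(w-\frac1w\Big)\Psi'-\frac{(\Psi')^2}{n}-\frac{\Psi'}{nz}-\frac1{1+w^2}.
$$
The imaginary part of its martingale term is $\sqrt{2/n}\sum_j\phi_z(x_j)dB_j$, where
$$
\phi_z(x)=\Im\Big(\frac1{x-z}+\frac1{x+z}\Big).
$$
Follow the curve $z_\sigma=z(\eta+s-\sigma)$ for $-T\le\sigma\le s$. Since $dz/d\eta=w-1/w$, this cancels the first drift term. The last term is the $\eta$-derivative of $\frac12\log(1+w^{-2})$, whose imaginary part is bounded. On the event of Lemma 2(c) we have $|\Psi'|\le C\ell^2/\Im z$, and
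\begin{equation}
\int_{\eta_0}^\infty\frac{d\eta}{n(\Im z(\eta))^2}\le\frac1{4\ell^4}.
\label{eq:int}
\end{equation}
So the two middle terms contribute $O(1)$. The initial value $\Psi_{-T}(z_{-T})$ is $O(1/N)$, because $|z_{-T}|\ge cN^3$.

By adjoining independent noise, realize $B_j$ as the mass that a white noise ${\cal W}$ on $(0,N]\times{\bf R}$ gives to the strip $(j-1,j]$. Define
$$
\cG(s,\eta)=\sqrt{\frac2n}\int_{-\infty}^s\!\int_0^N\phi_{z_\sigma}(\gamma(a))\,{\cal W}(da,d\sigma).
$$
The part with $\sigma<-T$ has variance at most $N^{-c}$. The rest differs from the martingale above by a martingale whose bracket grows at the rate
$$
\frac2n\int_0^N\big[\phi_z(x_{\lceil a\rceil})-\phi_z(\gamma(a))\big]^2da
\le\frac4n\sup|\phi_z|\int_0^\infty|\phi_z'(y)\Delta_\sigma(y)|dy\le\frac{C\ell^2}{n(\Im z)^2}.
$$
Here we used that the set of $a$ for which $y$ lies between $x_{\lceil a\rceil}$ and $\gamma(a)$ has measure $|\Delta_\sigma(y)|$. By (\ref{eq:int}) the total bracket is at most $C\ell^{-2}$ w.o.p. The exponential martingale inequality then bounds the difference by 1 w.o.p.

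It remains to compute the covariance. The Chebyshev polynomials $U_m(x/2)$ are orthonormal for the semicircle law, and their generating function gives
$$
\phi_{z(\eta)}(x)=2\sum_{m=2,4,\dots}e^{-m\eta}\sin(m\theta)\,U_{m-1}(x/2).
$$
With $r=\eta+\eta'+|s-s'|$, the covariance is therefore
$$
\sum_{j\ge1}\frac{\sin^22j\theta}{j}e^{-2jr}=\frac12\log\frac{|1-e^{-2r+4i\theta}|}{1-e^{-2r}}=\Gamma(r).\qquad\square
$$

\subsection{Separation of scales}

For integers $|j|\le2\ell^2$ write $\pi\Delta_s(\gamma(k+j))=Z(s)+A(s)+R_j(s)$, where
$$
Z(s)=\Phi(s,W),\qquad A(s)=\Phi(s,\eta_0)-\Phi(s,W).
$$
Let $\tilde Z$ and $\tilde A$ be defined in the same way from $\cG$. Put $\beta=\min\{W,\sin2\theta\}\asymp\tau_*e^U$. Then (\ref{eq:Gamma}) gives
\begin{equation}
\Var\,\tilde Z(s)=\frac{V-U}2+O(1),\qquad
\Cov(\tilde A(s),\tilde A(s'))=\frac12\log_+\frac{\beta}{\eta_0+|s-s'|}+O(1).
\label{eq:cov}
\end{equation}
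The next lemma controls $R_j$ even when $A$ is atypically large.

\medskip\noindent{\bf Lemma 4.} For bounded real $\lambda$ and $\lambda'$,
$$
\log\E e^{\lambda A(s)+\lambda'R_j(s)}\le\lambda^2U/4+C\Lambda .
$$

\noindent{\it Proof.} First let $\lambda'=0$. On the event $|A-\tilde A|\le C$ we use $\Var\,\tilde A\le U/2+C$. The complement is negligible by the Cauchy-Schwarz inequality, since $\E e^{2\lambda A}\le N^C$ by Jensen's inequality and Lemma 2(b).

Up to additive constants, $A$ and $R_j$ are linear statistics of bounded functions $f_A$ and $f_R$ of bounded total variation. With $z_0=z(\eta_0)$,
$$
f_R(x)=\pi{\bf 1}_{x>\gamma(k+j)}-\arg(z_0-x)-\arg(z_0+x).
$$
The $\lambda'$-derivative of the left side of the lemma is $\E_fR_j$ with $f=\lambda f_A+\lambda'f_R$, and
$$
\E_fR_j=\E R_j+\int_0^1\Cov_{tf}(f,f_R)\,dt .
$$
We have $\E R_j=O(1)$ by Lemma 2(a), so it suffices to bound the covariance by $C\Lambda$. We split it into three terms.

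First, $\Im z_0\asymp\ell^4/\rho$ and ${\rm Re}\,z_0=\gamma(k)+o(1/\rho)$, while $\arg(z_0+x)\le N^{-c}$. Hence ${\rm TV}(f_R{\bf 1}_{I^c})\le C\ell^{-4}$, and Lemma 2(b) gives $\Cov_{tf}(f,f_R{\bf 1}_{I^c})=o(1)$.

Second, apply Lemma 1 in the variable $x^2$ with $\delta=\cos\theta/\rho$. With (iii) and Lemma 2(a), it gives $\Var_{tf}\#J\le C\Lambda$ for every interval $J\subset I$. Both $f{\bf 1}_I$ and $f_R{\bf 1}_I$ are mixtures of indicators of such intervals, with bounded total weight. Their covariance is therefore $O(\Lambda)$.

Third, (i) gives $|\Cov_{tf}(f{\bf 1}_{I^c},f_R{\bf 1}_I)|\le C\,\Var_{tf}\#I\le C\Lambda$. $\square$

\medskip\noindent{\bf Lemma 5.} There is a deterministic set $\cS_0\subset[0,W]$ of at most $Ce^L$ points such that, for every fixed $\alpha>0$,
$$
\P\Big(\max_{\cS_0}\tilde A<\sqrt{LU}-C\Lambda\Big)\le\ell^{-\alpha}.
$$
This is proved in Appendix A.

\subsection{Distribution of $H_k$}

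Let $Y$ be the left side of (\ref{eq:main1}), and let $\xi(s)=\Delta_s(x_k(s))=F(x_k(s))-k$. By (\ref{eq:H}), $Y$ is the maximum over $s$ of $\pi\rho(x_k(s)/\cosh s-\gamma(k))$. On the event of Lemma 2(c), for $|s|\le T$, we have $|\xi(s)|\le\ell^2$ and
$$
\pi\rho\Big(\frac{x_k(s)}{\cosh s}-\gamma(k)\Big)=\frac{\pi\xi(s)+O(1)}{\cosh s}-\frac2{W^2}\Big(1-\frac1{\cosh s}\Big).
$$
The last term is $O(1)$ for $|s|\le W$, and its size is at least $c\ell^4$ for $|s|\ge W\ell^2$. For $|s|>T$ the left side is at most $-W^{-2}$. So the maximum is attained in $|s|\le W\ell^2$, and $|Y|\le C\ell^2$.

Let $\cS$ be a grid of mesh $\tau_*\ell^{-2}$ in this window; it has at most $Ce^L\ell^4$ points. By (\ref{eq:inc}), w.o.p. $\xi$ varies by $O(1)$ between grid points. Hence, w.o.p.,
\begin{equation}
\max_{\cS_0}\pi\xi-C\le Y\le\max_{\cS}\pi\xi+C .
\label{eq:sand}
\end{equation}
If $j\le\xi(s)<j+1$, then $\Delta_s(\gamma(k+j))\ge j$ and $\Delta_s(\gamma(k+j+1))\le j+1$. Therefore
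\begin{equation}
\min_jR_j(s)-\pi\le\pi\xi(s)-Z(s)-A(s)\le\max_jR_j(s)+\pi .
\label{eq:xi}
\end{equation}

Fix $\alpha>0$. Each of the next three estimates fails with probability at most $C\ell^{-\alpha}$.

{\it The coarse part.} Since $|\Gamma'(r)|\le\frac12\coth r$, we have $\E(\tilde Z(s)-\tilde Z(s'))^2\le C\log(1+|s-s'|/W)$ in the window. Dudley's bound and the Borell-TIS inequality \cite{AT07} give $|\tilde Z(s)-\tilde Z(0)|\le C\Lambda$ throughout it. By Proposition 3, $|Z(s)-\tilde Z(0)|\le C\Lambda$ on $\cS\cup\cS_0$.

{\it The upper bound.} Put $\lambda=2\sqrt{L/U}$, which lies in $[2,C]$. Lemma 4 with $\lambda'=\lambda$ gives
$$
\P\big(A(s)+R_j(s)>\sqrt{LU}+a\big)\le e^{-L-\lambda a+C\Lambda}.
$$
Summing over $s\in\cS$ and $j$, we find that $A+R_j\le\sqrt{LU}+C\Lambda$ for all of them.

{\it The lower bound.} By Lemma 5 and Proposition 3, some $s\in\cS_0$ has $A(s)\ge\sqrt{LU}-C_1\Lambda$. Lemma 4 with $\lambda'=-1$ gives
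$$
\P\big(A(s)\ge\sqrt{LU}-C_1\Lambda,\ R_j(s)<-a\big)\le e^{-L-a+C\Lambda}.
$$
Summing over $\cS_0$ and $j$, we find that $\min_jR_j(s)\ge-C\Lambda$ at every such $s$.

With (\ref{eq:sand}) and (\ref{eq:xi}), these estimates give $|Y-\sqrt{LU}-\tilde Z(0)|\le C\Lambda$ outside probability $C\ell^{-\alpha}$. Moreover $|Y|\le C\ell^2$ w.o.p., and the moments of $Y$ are polynomially bounded. Taking $\alpha=2p$ turns the estimate into an $L^p$ bound. Put $\zeta=\tilde Z(0)/\sqrt{\Var\,\tilde Z(0)}$ and use (\ref{eq:cov}). We have proved the following.

\medskip\noindent{\bf Theorem 6.} Fix $\epsilon>0$ and $p\ge1$. For $N^\epsilon\le k\le N-N^\epsilon$ there is a standard normal variable $\zeta$, on an extension of the probability space, such that
$$
\Big\|\sqrt{8N}\sin\theta\,(H_k-\sqrt{2N}\cos\theta)-\sqrt{LU}-\sqrt{(V-U)/2}\;\zeta\Big\|_{L^p}\le C\log\log N .
$$
The constant depends only on $\epsilon$ and $p$.

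\medskip\noindent{\bf Remark 1.} Let $k/N\to x\in(0,1)$. Then $L=U=\frac12\ell+O(1)$ and $V=\ell+O(1)$, so
$$
\frac{\sqrt{8N}\sin\theta\,(H_k-\sqrt{2N}\cos\theta)-\frac12\log N}{\frac12\sqrt{\log N}}
$$
converges to the standard normal law, with all moments. In particular $v_k\sim\log N/(32N\sin^2\theta)$. Measured in mean spacings, this is half the variance of a bulk GUE eigenvalue at a fixed time \cite{Gus05}.

Since $m_N\sim\sqrt{2N}$ \cite{SMCR08}, the scaling function of \cite{KIK08} is $f(x)=\cos\theta$. Equivalently,
$$
\frac2\pi\Big(\arcsin f+f\sqrt{1-f^2}\Big)=x .
$$
Thus $f(x)\sim\pi x/4$ as $x\to0$, which agrees with the linear behavior observed there. As $x\to1$ we get $1-f(x)\sim\frac12\{3\pi(1-x)/4\}^{2/3}$, in place of the fitted exponential form.

\medskip\noindent{\bf Remark 2.} Let $k\asymp N^a$ with $0<a<1$. For $a\le2/3$, Theorem 6 gives $Y=\sqrt{a(1-a/2)}\,\ell+O(\Lambda)$. For $a>2/3$, the mean of $Y$ is $(1-a/2)\ell+O(\Lambda)$ and its fluctuation is Gaussian with variance asymptotic to $(3a-2)\ell/4$. The transition occurs where the window $W$ equals the correlation time $\sin2\theta$. For larger $k$ the whole window shares a random displacement, which is the term $\zeta$.

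\section{Results for the Innermost Paths}

\subsection{Large gaps at the wall}

Fix $k\ge1$ and put $X_j(\tau)=nx_j(\tau/n)$. This diffusion has a generator ${\cal L}$ with Dirichlet form $\cD(f)=\E|\nabla f|^2$, and
$$
\sqrt{8N}H_k=\max_\tau\frac{X_k(\tau)}{\cosh(\tau/n)} .
$$
Let $\Omega_u$ be the event that exactly $k-1$ particles lie in $(0,u]$. Put $p(u)=\P(X_k>u)$ and $\tau_0=\exp(u^{1/3})$.

\medskip\noindent{\bf Lemma 7.} Uniformly for $\frac12\sqrt\ell\le u\le\ell^{2/3}$,
\begin{equation}
p(u)\asymp\P(\Omega_u)\asymp u^{-(\kappa^2+1)/16}e^{-(u-\kappa)^2/4}.
\label{eq:p}
\end{equation}
For all $\tau\ge\tau_0$,
\begin{equation}
\P\big(X(0)\in\Omega_u,\,X(\tau)\in\Omega_u\big)\le(1+Cu^2/\tau_0)\,\P(\Omega_u)^2 .
\label{eq:two}
\end{equation}
This is proved in Appendix B. Shorter time lags are handled by the following inequality of Hardy type.

\medskip\noindent{\bf Lemma 8.} Let $\sqrt\ell\le u\le3\sqrt\ell$ and $b_0\le b\le u/2$, where $b_0$ is a large constant. There is an indicator function $g\le{\bf 1}_{\Omega_u}$ with $\E g\ge(1-Ce^{-c\sqrt b})\P(\Omega_u)$ and
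$$
\int_0^{\tau_0}\E\big[g(X(0))g(X(\tau))\big]d\tau\le C\frac{b^2}{u^2}\P(\Omega_u).
$$

\noindent{\it Proof.} Put $y_j=X_j^2-u^2$. Let $\Omega'$ be the event that $X_{k-1}\le u-2$ (no condition if $k=1$) and that
$$
\#\{j>k:y_j\le a\}\ge\sqrt a/32\quad\mbox{for all }a\in[b,u].
$$
This event does not involve $X_k$. Take $g={\bf 1}_{\Omega'}{\bf 1}_{X_k>u}$.

By (\ref{eq:p}) for the index $k-1$, we have $\P(X_{k-1}>u-2)\le e^{-u/2}\P(\Omega_u)$. Given $\Omega_u$ and the lowest $k-1$ particles, the $y_j$ with $j\ge k$ form an ensemble on $(0,\infty)$ with weight
$$
(y+u^2)^{1/2}\prod_{j<k}(y-y_j)^2e^{-y/(2n)}.
$$
The weight $y^{2k-3/2}e^{-y/(2n)}$ is obtained from it by an increasing factor. By (iv) and Lemma 2(a), the mean number of points in $(0,a]$ is at least $F(\sqrt a/n)-C\ge\sqrt a/4$. By (ii), the number is below $\sqrt a/8$ with probability at most $e^{-c\sqrt a}$. Summing over $a=b,2b,4b,\dots$ proves the bound on $\E g$.

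Now fix the particles other than $X_k$ in $\Omega'$. Then $X_{k+1}\le u+b/(2u)$, and $X_k$ has density
$$
\varrho(x)\propto x^2e^{-x^2/(2n)}\prod_{j\ne k}(x^2-X_j^2)^2\quad\mbox{on }(X_{k-1},X_{k+1}),
$$
where $X_0=0$. Let $u<x<X_{k+1}$ and $u-1\le x'\le x$. In the ratio $\varrho(x')/\varrho(x)$, every factor with $j>k$ is at least 1, and the other factors have product at least $c$. If $x'=u-a/u$ with $b\le a\le u$, every $j>k$ with $y_j\le a$ contributes at least 4, so $\varrho(x')\ge ce^{c\sqrt a}\varrho(x)$. Consequently
$$
\int_{u-1}^x\frac{\varrho(x)}{\varrho(x')}dx'\le\frac{Cb}u .
$$
For a function $f$ write $f(x)=f(x')+\int_{x'}^x\partial_kf$. Use the Cauchy-Schwarz inequality and average over $x'\in[u-1,u-\frac12]$ to get
$$
\varrho(x)f(x)^2\le Ce^{-c\sqrt u}\int f^2\varrho+\frac{Cb}{u}\int(\partial_kf)^2\varrho .
$$
Integrate over $x\in(u,X_{k+1})$ and then over the other particles. For all $f$ in the domain of $\cD$ this gives
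$$
\E[gf^2]\le C\frac{b^2}{u^2}\big(\cD(f)+\tau_0^{-1}\E f^2\big).
$$
Take $f=(\tau_0^{-1}-{\cal L})^{-1}g$, for which the bracket equals $\E[gf]$. Since $\E[gf]^2\le\E g\,\E[gf^2]$, we obtain $\E[gf]\le Cb^2u^{-2}\E g$. Finally, $\E[gf]=\int_0^\infty e^{-\tau/\tau_0}\E[g(X(0))g(X(\tau))]d\tau$. $\square$

\subsection{Distribution of $H_k$ for fixed $k$}

Define $u_*$ and $\cE$ by
$$
u_*=2\sqrt\ell+\kappa+\frac{15-\kappa^2}{32}\frac{\Lambda}{\sqrt\ell},\qquad\sqrt{8N}H_k=u_*+\frac{\cE}{\sqrt\ell}.
$$
By (\ref{eq:p}),
\begin{equation}
Nu\,p(u)\asymp e^{-t}\quad\mbox{for }u=u_*+t/\sqrt\ell,\ |t|\le\sqrt\ell .
\label{eq:scale}
\end{equation}
Take $u$ of this form and put $S=n/u$.

{\it The upper tail.} Let $u\le u'\le\ell^{2/3}$. Choose a smooth function $f$ of $X_k$ that rises from 0 at $u'-1/u'$ to 1 at $u'$, with slope at most $Cu'$. Equation (\ref{eq:LZ}) and Doob's inequality give
$$
\P\Big(\max_{[0,S]}X_k>u'\Big)\le C\big(\E f^2+S\cD(f)\big)\le CS(u')^2p(u').
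$$
On the block $jS\le|\tau|\le(j+1)S$ we have $u\cosh(\tau/n)\ge u+j^2/(2u)$. Apply the bound there with $u'=\min\{u+j^2/(2u),\ell^{2/3}\}$. By (\ref{eq:p}), the block contributes at most $CNu\,p(u)e^{-cj^2}+e^{-c\ell^{4/3}}$. Times $|\tau|>nT$ are excluded by Lemma 2(c). Summing over the blocks,
\begin{equation}
\P(\cE>t)\le Ce^{-t},\qquad0\le t\le\sqrt\ell .
\label{eq:up}
\end{equation}

{\it The lower tail.} Let $Q=\int_0^Sg(X(\tau))d\tau$, with $g$ from Lemma 8. If $Q>0$, then $\sqrt{8N}H_k\ge u/\cosh(1/u)$, and so $\cE\ge t-1$. Lemma 8 and (\ref{eq:two}) give
$$
\E Q^2\le CSb^2u^{-2}\P(\Omega_u)+S^2(1+Cu^2/\tau_0)\P(\Omega_u)^2 .
$$
Using $\P(Q>0)\ge(\E Q)^2/\E Q^2$ and (\ref{eq:scale}), we find
\begin{equation}
\P(\cE\ge t-1)\ge\frac{(1-Ce^{-c\sqrt b})^2}{1+Cu^2/\tau_0+Cb^2e^{t}} .
\label{eq:low}
\end{equation}
With $t=-b$ this gives $\P(\cE<-b-1)\le Ce^{-cb^{1/3}}$ for $b_0\le b\le\frac12\sqrt\ell$.

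By Lemma 2(c), $|\cE|\le C\ell^3$ w.o.p., and its moments are polynomially bounded. The two tail estimates therefore bound every moment of $\cE$ by a constant.

{\it The variance.} By (\ref{eq:up}) there is a constant $t_0$ with $\P(\cE\le t_0)\ge1/2$. Equation (\ref{eq:low}) with $t=t_0+2$ and a large constant $b$ gives $\P(\cE\ge t_0+1)\ge c$. Hence $\Var\,\cE\ge c$, and we have our second result.

\medskip\noindent{\bf Theorem 9.} Fix $k\ge1$ and put $\kappa=4k-3$. Then
$$
H_k=\frac1{\sqrt{8N}}\Big\{2\sqrt{\log N}+\kappa+\frac{15-\kappa^2}{32}\frac{\log\log N}{\sqrt{\log N}}+\frac{\cE}{\sqrt{\log N}}\Big\},
$$
where every moment of $\cE$ stays bounded as $N\to\infty$. Moreover $v_k\asymp1/(N\log N)$.

\medskip\noindent{\bf Remark 3.} For the innermost path, $m_1\sim\sqrt{\log N/(2N)}$. The true powers of $N$ in $m_1$ and $v_1$ are thus $-1/2$ and $-1$. The fitted values $-0.38$ and $-1.17$ of \cite{KIK08} deviate from them in the directions of the logarithmic factors. Also, $\sqrt{8N}(H_{k+1}-H_k)\to4$ in probability, although the mean spacing at $t=1/2$ is $\pi$ in the same units.

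\section{Concluding Remarks}

Theorems 6 and 9 describe the maxima of the inner paths in three regimes. Next to the wall, a maximum is produced by a rare large gap. For $N^\epsilon\le k\le N^{2/3}$, it is the largest of many weakly dependent logarithmically correlated peaks. Beyond $N^{2/3}$ a common Gaussian displacement governs the fluctuations.

Some questions are not settled here. Our results are asymptotic, and we have no formula at finite $N$ like the one for $H_N$. The theorems do not cover $k\to\infty$ with $k=N^{o(1)}$, nor $N-k=N^{o(1)}$. For fixed $k$, and for $k\le N^{2/3}$, we have not identified a limit law. We expect a Gumbel law for fixed $k$. A proof would need the hitting rate of $\{X_k>u\}$ up to a factor $1+o(1)$, whereas Sec.~IV determines it up to constants.

\appendix

\section{Proof of Lemma 5}

Let $\sigma^2=\Var\,\tilde A(s)=U/2-O(\Lambda)$. Let $m$ be the largest integer with $\frac m2\log2+4\Lambda\le\sigma^2$, and put $U_0=m\log2=U-O(\Lambda)$. Place in $[0,W]$ a family of $M\asymp\ell^5e^{L-U}$ intervals of length $\beta\ell^{-5}$, separated by gaps of the same length. Split each into two by deleting its middle fraction $1/\ell$, and repeat, $m$ times in all. Let $\cS_0$ consist of the left endpoints of the final intervals. It has $M2^m\le Ce^L$ points.

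Since $m\le2\ell$, two points whose last common interval is of generation $j<m$ are at distance at least $c\beta2^{-j}\ell^{-6}$. By (\ref{eq:cov}), their covariance is at most $\frac j2\log2+4\Lambda$. Points in different initial intervals have covariance at most $4\Lambda$.

Compare $\tilde A$ with $M$ independent binary branching random walks of depth $m$, with centered Gaussian steps of variance $\frac12\log2$. Add to all leaves one common centered Gaussian variable of variance $\sigma^2-U_0/2\in[4\Lambda,4\Lambda+1]$. This field has the same variances as $\tilde A$ and larger covariances. By Slepian's inequality \cite{AT07}, its maximum is stochastically smaller. The common variable exceeds $-C\Lambda$ outside probability $\ell^{-\alpha}/2$. It therefore suffices to show that some leaf of the walks reaches
$$
t=\sqrt{U_0(U_0+L-U)}=\sqrt{LU}-O(\Lambda).
$$
Note that $U_0\le t\le CU_0$ and $e^{U_0-t^2/U_0}=e^{U-L}\le1$.

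In one tree, let $Q$ count the leaves whose walk satisfies $S_m\in[t,t+1]$ and $S_j\le jt/m+1$ for all $j$. Given $S_m$, the walk stays below its chord with probability $1/m$, by cyclic symmetry. Hence $\E Q\ge cm^{-3/2}e^{U-L}$.

Put $\lambda=2t/U_0$. Two leaves whose walks $S,S'$ separate after generation $j$ are both counted with probability at most
$$
\E\exp\{\lambda(S_m+S_m'-S_j-2t+jt/m+1)\}=e^{\lambda}e^{-(2-j/m)t^2/U_0}.
$$
There are at most $e^{(2-j/m)U_0}$ such pairs. Summing over $0\le j\le m$ gives $\E Q^2\le Cme^{U-L}$, and so $\P(Q>0)\ge cm^{-4}e^{U-L}$. All $M$ trees fail with probability at most $e^{-c\ell}$, which proves the lemma.

\section{Proof of Lemma 7}

Let $e_j$, $j\ge0$, be the normalized Dirichlet eigenfunctions of $-d^2/dy^2+y^2/(4n^2)$ on $(0,\infty)$. They are odd Hermite functions, with eigenvalues $q_j^2=(2j+3/2)/n$. On $L^2(0,u)$ define
$$
K^-_\tau=\sum_{j<N}e^{-\tau(1-q_j^2)}e_j\otimes e_j,\qquad
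K^+_\tau=\sum_{j\ge N}e^{-\tau(q_j^2-1)}e_j\otimes e_j,\qquad K=K^-_0 .
$$
Completeness gives $0\le K_\tau^+\le1-K$. Let $\nu_\tau$ be the number of particles in $(0,u]$ at time $\tau$. The process is determinantal with the extended kernel formed from these operators \cite{TW07}, so for $\tau>0$
\begin{equation}
\E\,z^{\nu_0}w^{\nu_\tau}=\det\begin{pmatrix}1-(1-z)K&-(1-z)K^-_\tau\\(1-w)K^+_\tau&1-(1-w)K\end{pmatrix}.
\label{eq:gen}
\end{equation}

{\it Passage to the limit kernel.} Put $s_q(y)=\sin qy$. The Volterra equation for $e_j$ and Stirling's formula give, on $(0,u)$,
$$
e_j=e_j'(0)\Big\{\frac{s_{q_j}}{q_j}+O\Big(\frac{u^5}{n^2}\Big)\Big\},\qquad
e_j'(0)^2=\frac{2q_j}{\pi n}\Big\{1+O\Big(\frac1{j+1}\Big)\Big\}.
$$
Up to these errors, $K_\tau^-$ is a Riemann sum of mesh $2/n$, in the variable $q^2$, for
$$
\hat K_\tau=\frac2\pi\int_0^1e^{-\tau(1-q^2)}s_q\otimes s_q\,dq .
$$
For $\tau\le\tau_0$ the integrand in that variable is H\"older continuous in trace norm, with exponent $1/2$ and constant $N^{o(1)}$. Hence $\|K^-_\tau-\hat K_\tau\|_1\le N^{-1/2+o(1)}$.

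The operator $\hat K_0$ is the odd part of the sine kernel $\sin(x-y)/\{\pi(x-y)\}$ on $(-u,u)$. Ehrhardt \cite{Ehr07} proved that, as $u\to\infty$,
$$
\log\det(1-\hat K_0)=-\frac{u^2}4+\frac u2-\frac18\log u+O(1).
$$
Fuchs \cite{Fuc64} proved that the eigenvalues $\hat\lambda_0>\hat\lambda_1>\cdots$ of this sine kernel satisfy $1-\hat\lambda_i\sim4\sqrt\pi\,8^iu^{i+1/2}e^{-2u}/i!$ for fixed $i$. Those with odd $i$ belong to $\hat K_0$. Thus $\hat R=(1-\hat K_0)^{-1}$ has norm at most $Ce^{2u}=N^{o(1)}$, and both asymptotic formulas carry over to $K$.

{\it One time.} Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K$. Put $D=\det(1-K)$ and $\mu_j=(1-\lambda_j)/\lambda_j$. For fixed $j$ we have $\mu_j\asymp u^{2j-1/2}e^{-2u}$, and
$$
\E z^{\nu_0}=D\prod_j(1+z/\mu_j).
$$
Take $r=\mu_k/2$, so that $r\ge2\mu_j$ for $j<k$. Since $\tr K\le Cu$, we have $\sum_{j>k}r/\mu_j\le Cur/(1-\lambda_{k+1})=o(1)$. Therefore
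\begin{equation}
D\prod_{j<k}\mu_j^{-1}\le\P(\Omega_u)\le r^{1-k}\E r^{\nu_0}\le CD\prod_{j<k}\mu_j^{-1}.
\label{eq:one}
\end{equation}
Inserting the asymptotics gives the formula for $\P(\Omega_u)$ in (\ref{eq:p}). The events with fewer particles are of smaller order, so $p(u)\asymp\P(\Omega_u)$.

{\it Two times.} Put $R=(1-K)^{-1}$. We first show that
\begin{equation}
\tr(RK^-_{\tau_0})\le Cu^2/\tau_0 .
\label{eq:tr}
\end{equation}
By the trace norm estimate, it suffices to prove this for $\hat R\hat K_{\tau_0}$. For real $f$ write $\hat f(q)=\langle f,s_q\rangle$. Then $\langle s_q,\hat Rs_q\rangle$ is the supremum of $\hat f(q)^2$ under the constraint
$$
\langle f,(1-\hat K_0)f\rangle=\frac2\pi\int_1^\infty\hat f(q')^2dq'\le1 .
$$
Such an $f$ has norm at most $Ce^u$, so $|\hat f^{(i)}|\le Cu^{i+1/2}e^u$. The Taylor polynomial of $\hat f$ at 1 of degree $\lceil10u\rceil$ is therefore within 1 of $\hat f$ on $[0,2]$. It follows that this polynomial has bounded norm in $L^2(1,2)$.

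Expand it in the orthonormal Legendre polynomials $\sqrt{2i+1}P_i(2q-3)$. For $0\le q\le1$ we have $|P_i(2q-3)|\le e^{Ci\sqrt{1-q}}$. Hence $\langle s_q,\hat Rs_q\rangle\le Cu^2$ for $1-u^{-2}\le q\le1$. For smaller $q$ we use the bound $Cue^{2u}$. Integration gives $\tr(\hat R\hat K_{\tau_0})\le Cu^2/\tau_0+Cue^{2u-\tau_0/u^2}$, which proves (\ref{eq:tr}).

Now let $|z|=|w|=r$ and $\tau=\tau_0$. We have $\{1-(1-z)K\}^{-1}=R^{1/2}Q_zR^{1/2}$, where $Q_z$ has eigenvalues $\mu_j/(\mu_j+z)$ and so has norm at most 2. Taking a Schur complement in (\ref{eq:gen}),
$$
\frac{\E z^{\nu_0}w^{\nu_\tau}}{\E z^{\nu_0}\,\E w^{\nu_0}}
=\det\Big[1+(1-z)(1-w)Q_w\big(R^{1/2}K^+_\tau R^{1/2}\big)Q_z\big(R^{1/2}K^-_\tau R^{1/2}\big)\Big].
$$
The operator containing $K^+_\tau$ has norm at most 1. The one containing $K^-_\tau$ is positive, with trace bounded by (\ref{eq:tr}). The determinant is thus $1+O(u^2/\tau_0)$.

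Extract the coefficient of $(zw)^{k-1}$ by Cauchy's formula. By (\ref{eq:one}), it differs from $\P(\Omega_u)^2$ by at most $Cu^2\tau_0^{-1}\P(\Omega_u)^2$. This is (\ref{eq:two}) for $\tau=\tau_0$. For a reversible process the left side of (\ref{eq:two}) is nonincreasing in $\tau$, by the spectral theorem, and the lemma follows.

\end{document}
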